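\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{Sharp Range of Validity of the Relation between\\ Laughlin State and Calogero-Sutherland Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the one-dimensional (1D) representation of the lowest Landau level, the Laughlin state at filling $1/m$ is a deformed Calogero-Sutherland ground state. The size of this deformation is determined, uniformly in the particle number $N$ and the half-width $h$ of the droplet, on the plane and on the cylinder. The fidelity of the two states tends to one if and only if $h=o(N^{-1/4})$ magnetic lengths. The crossover function is found exactly and has the same form in both geometries. For the disk the fidelity is $N^{-(m-1)N/2}e^{O(N)}$ at every magnetic field.
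\end{abstract}

\section{Introduction}

The Laughlin state \cite{laughlin} and the ground states of the 1D models with $1/r^2$ interaction \cite{cs} are built from the same Jastrow factor. Azuma and Iso \cite{ai} made the connection explicit. After a unitary change of one-particle basis, the Laughlin state differs from the Calogero state (disk) or the Sutherland state (cylinder) by a backward heat operator, which formally disappears as the magnetic field $B$ goes to infinity. On the cylinder at fixed $N$ this is the hoop limit of Rezayi and Haldane \cite{rh}, since used in studies of edge states \cite{sj}. Karabali and Sakita \cite{ks} stressed that on the disk the two states agree at long distances and differ at short distances. Numerical work on about ten electrons placed the onset of Calogero-Sutherland behaviour at a width of about $2.5$ magnetic lengths \cite{li}. There are also exact maps between the two systems which depend on the coupling and act on all particles together \cite{maps}. To our knowledge, no estimate of the distance between the two states was available that is uniform in $N$.

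In this paper we determine this distance. Fix an integer $m\ge2$, and measure lengths in units of $B^{-1/2}$. The droplet is a strip of half-width $h$ on a cylinder, or an ellipse with minor semi-axis $h$ in the plane. Let $M$ be the fourth moment of the transverse coordinate over the uniform droplet, so that $M=h^4/5$ for the strip and $M=h^4/8$ for the ellipse. Let $F$ be the fidelity (squared overlap) of the Laughlin state with the Sutherland or Calogero ground state. We prove that for all $N\ge2$ and $h\le1$
\begin{equation}
-\log F=c_mNM\left[1+O\Big(h^{1/2}+\frac1N\Big)\right],\quad
c_m=\frac{2(m-1)^2}{(2m-1)^2(2m-3)(3m-1)},
\label{main1}
\end{equation}
and that for all $N\ge2$ and all $h$
\begin{equation}
-\log F=(m-1)N\log h_*+O(N),\qquad h_*=\min\{\max(h,1),N\}.
\label{main2}
\end{equation}
Here and below, constants in $O(\cdot)$ and $\lesssim$ are independent of $N$ and $h$. We also show that $F$ decreases with $h$. Therefore, as $N\to\infty$,
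\begin{equation}
F\to e^{-c_m\lambda}\qquad\mbox{whenever}\qquad NM\to\lambda\in[0,\infty].
\label{main3}
\end{equation}

Thus the two states become equal in norm exactly when the circumference of the cylinder is much larger than $N^{5/4}$, or the aspect ratio of the ellipse is much larger than $N^{3/2}$. At a fixed number of particles per unit length, the condition is $B\gg\sqrt N$. The disk has $h=\sqrt{2mN}$ for every $B$, so the long-distance agreement found in \cite{ai} cannot be improved to agreement in norm.

\section{Kinematics}

Set $B=1$ and $z=x+iy$. In the Landau gauge, with a suitable orientation of the field, a wave function in the lowest Landau level (LLL) is $\Psi(z)e^{-y^2/2}$ with $\Psi$ entire. Its 1D representation $\varphi$ \cite{ai} is defined by the Segal-Bargmann transform
\begin{equation}
\Psi(z)=(e^{\partial^2/2}\varphi)(z)=\int_{\mathbb R}\frac{ds}{\sqrt{2\pi}}\,e^{-(z-s)^2/2}\varphi(s).
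\label{sb}
\end{equation}
Fourier expansion gives $\pi^{-1/2}\int|\Psi|^2e^{-y^2}dx\,dy=\int|\varphi|^2ds$. On a cylinder, $x$ and $s$ run over one period in this identity.

The Laughlin state is $\Psi=\Phi^m$. In the plane we take
\begin{equation}
\Phi=\Delta\,e^{-\kappa\sum_iz_i^2/2},\qquad \Delta=\prod_{i<j}(z_i-z_j),\qquad
\kappa=\frac\alpha m,\qquad\alpha=\frac{\omega}{1+\omega},
\end{equation}
with $0<\omega\le1$, and we put $h=\sqrt{2mN\omega}$. This is the elliptic state \cite{dgil,fnma}, with semi-axes $h/\omega$ and $h$. The disk is the case $\omega=1$. On a cylinder of circumference $L$ we take
\begin{equation}
\Phi=\prod_{i<j}\sin\frac{\gamma(z_i-z_j)}2\ \propto\ \det(e^{ik_lz_j}),\qquad
\gamma=\frac{2\pi}L,\quad k_l=\gamma\Big(l-\frac{N+1}2\Big),
\end{equation}
and we put $h=mN\gamma/2$. This is the state of \cite{ai,rh}, translated so that its centre is at $y=0$. To treat both cases together we set $\alpha=\kappa=0$ on the cylinder and $\gamma=0$ in the plane. Then $\kappa\lesssim h^2/N$ and $\gamma\lesssim h/N$.

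Write $\nabla^2=\sum_i\partial_{z_i}^2$. Since $\Delta$ is homogeneous and $\nabla^2\Delta=0$,
\begin{equation}
\frac{\nabla^2\Phi}{\Phi}=\kappa^2\sum_iz_i^2-E,\qquad
E=\begin{cases}\kappa N^2&\mbox{(plane)},\\ \gamma^2N(N^2-1)/12&\mbox{(cylinder)}.\end{cases}
\label{free}
\end{equation}

We denote by $\av{\cdot}$ the average in Laughlin's plasma, whose density is
\begin{equation}
Z^{-1}|\Phi|^{2m}e^{-\sum_iy_i^2},
\end{equation}
and we put $\|U\|_r=\av{|U|^r}^{1/r}$. Single out $z=z_1$. Let $z_a$ run over the other particles and, on the cylinder, over all their periodic images. Define
\begin{gather}
p_k=\sum_a(z-z_a)^{-k},\qquad v=\frac{\partial_z\Phi}{\Phi}=p_1-\kappa z,\nonumber\\
w=-\partial_zv=p_2+\kappa,\qquad I=\Im v,
\end{gather}
where the images are summed symmetrically in $p_1$. A subscript $i$ denotes the same quantity for particle $i$. The left side of (\ref{free}) is $\sum_i(v_i^2-w_i)$. The plasma is invariant under permutations and under complex conjugation, so averages of real polynomials in $z$ and the $p_k$ are real.

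\section{Overlap for the elliptic Laughlin state}

Put $P=\Delta^m$, which is homogeneous of degree $D=mN(N-1)/2$. Completing the square in (\ref{sb}) shows that $e^{-\omega\sum s_i^2/2}Q(s)$ is mapped to a multiple of $e^{-\alpha\sum z_i^2/2}\big(e^{\nabla^2/(2+2\omega)}Q\big)(z/(1+\omega))$. Hence the Laughlin state and the Calogero ground state in a trap of frequency $\omega$ are, up to normalization,
\begin{equation}
\varphi=e^{-\omega\sum s_i^2/2}\,e^{-\nabla^2/(2+2\omega)}P,\qquad \psi=e^{-\omega\sum s_i^2/2}P .
\end{equation}
For $\omega=1$ these are the two functions compared in \cite{ai}. The fidelity is $F=|\av{\psi|\varphi}|^2/(\av{\psi|\psi}\av{\varphi|\varphi})$.

Let $(\cdot,\cdot)$ be the inner product in which the monomials $\prod z_i^{n_i}$ are orthogonal with squared norm $\prod n_i!$. Let $\zeta_i$ be independent centred complex Gaussians with $\mathbb E|\zeta_i|^2=1$ and $\mathbb E\zeta_i^2=\tau\in[-1,1]$. Wick's theorem states that for polynomials $Q_1,Q_2$
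\begin{equation}
\mathbb E\,\overline{Q_1(\zeta)}Q_2(\zeta)=(e^{\tau\nabla^2/2}Q_1,\,e^{\tau\nabla^2/2}Q_2).
\label{wick}
\end{equation}
The polynomials $\nabla^{2k}P$ have different degrees and are orthogonal. Therefore
\begin{equation}
\mathbb E|P(\zeta)|^2=g(\tau^2),\qquad g(u)=\sum_{0\le2k\le D}\frac{(\nabla^{2k}P,\nabla^{2k}P)}{4^k\,k!^2}\,u^k .
\end{equation}
The real case $\tau=1$ of (\ref{wick}), with $\zeta=\sqrt\eta\,s$, gives
\begin{equation}
\int e^{-\eta\sum s_i^2/2}(e^{-\sigma\nabla^2}P)(e^{-\sigma'\nabla^2}P)\,d^Ns
=C_N\frac{g\big((1-2\sigma\eta)(1-2\sigma'\eta)\big)}{\eta^{D+N/2}}.
\label{gen}
\end{equation}
Throughout, $C_N$ denotes a constant that depends only on $N$ and $m$.

Now take $\eta=2\omega$ and $\tau=1-2\alpha=e^{-t}$, so that $\omega=\tanh(t/2)$. Then (\ref{gen}) gives $F=g(\tau)^2/(g(\tau^2)g(1))$, that is,
\begin{equation}
-\log F=\Lambda(t)-2\Lambda(t/2),
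\label{FL}
\end{equation}
where $\Lambda(t)=\log[g(e^{-2t})/g(1)]$. The disk corresponds to $t=\infty$.

The plasma weight is $|P|^2\exp[-\sum_i(\alpha x_i^2+(1-\alpha)y_i^2)]$. Its Gaussian factor is that of (\ref{wick}) with $\zeta=\sqrt{2\alpha(1-\alpha)}\,z$, so
\begin{equation}
Z=C_N[\alpha(1-\alpha)]^{-D-N/2}e^{\Lambda(t)} .
\label{Zp}
\end{equation}
By (\ref{wick}), $\partial_\tau\mathbb E|P|^2=\Re\mathbb E\,\overline P\,\nabla^2P$. Moreover $\nabla^2P=m(m-1)P\sum_ip_{2,i}$. Since $\tau/(1-\alpha)=1-\omega$, it follows that
\begin{equation}
\Lambda'(t)=-\frac{1-\omega}{2\alpha}\,m(m-1)N\av{p_2}.
\label{dLp}
\end{equation}

\section{Overlap for the cylinder Laughlin state}

Here $\psi=\Phi(s)^m$ is the Sutherland ground state, and $\varphi=e^{K/2}\psi$ with $K=-\nabla^2$ \cite{ai,rh}. Put $t=\gamma^2$. In the state $\psi$ the operator $K/t$ takes finitely many values, with probabilities independent of $L$. Thus (\ref{FL}) holds again, now with $\Lambda(t)=\log[\av{\psi|e^K|\psi}/\av{\psi|\psi}]$. The transform (\ref{sb}) preserves inner products and commutes with derivatives, so
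\begin{equation}
Z=C_NL^Ne^{\Lambda(t)},\qquad
t\Lambda'(t)=\frac{\av{\varphi|K|\varphi}}{\av{\varphi|\varphi}}=N\av{mw-m^2v^2}.
\label{dLc}
\end{equation}

In both geometries $e^\Lambda$ is a finite positive combination of exponentials of $t$. Hence $\Lambda$ is smooth and convex, and $\Lambda(0)=0$. By (\ref{FL}), $F$ decreases with $t$ and therefore with $h$. We also have $|\Lambda|\le Dt$ in the plane and $0\le\Lambda\le Nh^2$ on the cylinder, where no momentum exceeds $h$. Consequently
\begin{equation}
\Lambda(t)=O(N)\qquad(h\le1).
\label{crude}
\end{equation}

\section{Plasma bounds for narrow droplets}

In this section and the next, $h\le1$. Put $d_a=|z-z_a|$ and
\begin{equation}
S=\sum_ad_a^{-2},\qquad \theta=\max_a\frac{|y-y_a|}{d_a}\le1,\qquad R=h+S^{1/2}+|p_1|+\kappa|z| .
\end{equation}
Then $|v|\le R$, $|w|\lesssim R^2$ and $|p_k|\le R^k$. We show that, for every fixed $r$,
\begin{gather}
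\|y\|_r\lesssim1,\qquad\|R\|_{14/3}\lesssim h,\qquad\|I\|_2\lesssim h^2,\label{b1}\\
\av{|I|R^3}+\av{\theta R^4}\lesssim h^{9/2}.\label{b2}
\end{gather}
The tools are a Bernstein inequality and averaging over circles. Both have been used for separation estimates in Coulomb gases \cite{ameur,thoma}.

Fix $z_2,\dots,z_N$. Let $f(z)$ be $\prod_{j\ge2}(z-z_j)$ or $\prod_{j\ge2}\sin(\gamma(z-z_j)/2)$, and put $q=f^m$. The conditional density of $z$ is proportional to $|q(z)|^2e^{-\alpha x^2-(1-\alpha)y^2}$. In the plane, let $\mathcal V$ be the space of polynomials of degree at most $m(N-1)$. On the cylinder, let it be spanned by $e^{ikx}$, where $k$ runs from $-m(N-1)\gamma/2$ to $m(N-1)\gamma/2$ in steps of $\gamma$. Give $\mathcal V$ the norm of $L^2(e^{-\alpha x^2}dx)$.

The space $\mathcal V$ contains all complex translates of $q$. By Hermite or Fourier expansion, differentiation on $\mathcal V$ has norm $\sqrt{2\alpha m(N-1)}$ or $m(N-1)\gamma/2$. Both are at most $h$, so translation by $\xi\in\mathbb C$ has norm at most $e^{h|\xi|}$. Applying this on each horizontal line, we obtain
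\begin{equation}
\av{|q(z+\xi)/q(z)|^2}\le e^{2h|\xi|}.
\label{shift}
\end{equation}
The same translation bound shows that the conditional density of $y$ lies within factors $e^{\pm2h|y|}$ of a multiple of $e^{-(1-\alpha)y^2}$. This gives $\|y\|_r\lesssim1$. In the plane, multiplication by $x$ has norm at most $\sqrt{2(k+1)/\alpha}$ on polynomials of degree at most $k$. Hence $\|x\|_r\lesssim\sqrt{N/\alpha}$ and $\kappa\|z\|_r\lesssim h$.

Jensen's formula for the zeros of $q$ and convexity of the exponential give
\begin{equation}
|q(z)|^2\prod_a\max(1,\ell/d_a)^{2m}\le\int_0^{2\pi}|q(z+\ell e^{i\phi})|^2\frac{d\phi}{2\pi}.
\label{jensen}
\end{equation}
Let $n(\ell)$ be the number of $a$ with $d_a\le\ell$. Using (\ref{jensen}) at radius $e\ell$ together with (\ref{shift}), we get
\begin{equation}
\av{e^{2m\,n(\ell)}}\le e^{2eh\ell},\qquad\mbox{and hence}\qquad\|n(\ell)\|_r\lesssim1+h\ell .
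\label{count}
\end{equation}

Next we bound the nearest distance $d=\min_ad_a$. Fix also $y$. For $\delta\le1$ and $k\ge1$, let $\Omega$ be the set of $x$ where $d\le\delta/h$ and $n(2/h)\le k$. Divide the line, or the period, into intervals $J$ of length between $1/(2h)$ and $1/h$. If $J$ meets $\Omega$, at most $k$ of the $z_a$ lie within $\delta/h$ of $J+iy$. Therefore $|\Omega\cap J|\le2k\delta/h$.

Every function $u\in e^{-\alpha x^2/2}\mathcal V$ satisfies $\int|u'|^2\le h^2\int|u|^2$. In the plane this holds because $-\partial^2+\alpha^2x^2\le2\alpha mN$ on this space. It follows that
\begin{equation}
\sum_J\sup_J|u|^2\le\int\big(2h|u|^2+2|uu'|\big)\le4h\int|u|^2 .
\end{equation}
Apply this to $u(x)=e^{-\alpha x^2/2}q(x+iy+e^{i\phi}/h)$, and use (\ref{jensen}) with $\ell=1/h$. The conditional probability of $\Omega$ is then at most $8e^2k\,\delta^{2m+1}$. By (\ref{count}), the probability that $n(2/h)>k$ is at most $e^{4e-2mk}$. With $k=1+2\log(1/\delta)$ we conclude that the probability of $hd\le\delta$ is $O(\delta^5\log(e/\delta))$. Thus $\|1/d\|_r\lesssim h$ for $r<5$.

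Since
\begin{equation}
S\le n(1/h)\,d^{-2}+h^2\sum_{l\ge0}4^{-l}\,n(2^{l+1}/h),
\end{equation}
H\"older's inequality gives $\|S\|_{7/3}\lesssim h^2$. Cauchy's formula on a circle of radius $1/h$, combined with (\ref{shift}), gives $\|f''/f\|_{2m}\lesssim h^2$. Because $p_1^2=f''/f+p_2$, the bound on $R$ in (\ref{b1}) follows.

Finally, the sum of $d_a^{-k}$ over the images of particle $j$ is symmetric in $z_1$ and $z_j$. Exchanging these two particles, we find for $k=2,4$ and $r\ge1$
\begin{equation}
\Big\langle\sum_a|y-y_a|^rd_a^{-k}\Big\rangle\le2^r\av{|y|^rS^{k/2}}\lesssim h^k .
\end{equation}
The case $r=k=4$ gives $\av{\theta^7}\le\av{\theta^4}\lesssim h^4$. With $T=\sum_a|y-y_a|^8d_a^{-2}$ we have $|\Im p_1|\le\sum_a|y-y_a|d_a^{-2}\le T^{1/8}S^{7/8}$. Therefore
\[
\av{(\Im p_1)^2}\le\av T^{1/4}\av{S^{7/3}}^{3/4}\lesssim h^4 .
\]
As $I=\Im p_1-\kappa y$, this completes (\ref{b1}). The bound (\ref{b2}) follows from $|I|\le R$ and
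\begin{equation}
\av{|I|R^3}\le\|I\|_2^{1/2}\|R\|_{14/3}^{7/2},\qquad\av{\theta R^4}\le\|\theta\|_7\|R\|_{14/3}^4 .
\end{equation}

\section{Sum rules for narrow droplets}

We now derive (\ref{main1}). Integration by parts in $x_1$ and in $y_j$ gives the Ward identities (compare \cite{zw})
\begin{align}
\av{\partial_zU+2m\,vU}&=2mi\av{IU},\label{wx}\\
2\av{y_jU}&=\av{\partial_{y_j}U-2mI_jU}.\label{wy}
\end{align}
In (\ref{wx}), $U$ is meromorphic in $z$. The functions $U$ used below have singularities of order at most three, while the density vanishes to order $2m\ge4$ at coincident points. Their product is locally Lipschitz, and in each variable it is periodic or has Gaussian decay. So there are no boundary terms.

First we express $\Lambda'$ through $\av{I^2}$. The real part of (\ref{wx}) with $U=v$, together with (\ref{free}), gives
\begin{equation}
(2m-1)\av w=2m\big(E/N-\kappa^2\av{z^2}-\av{I^2}\big).
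\label{w2}
\end{equation}
On the cylinder, (\ref{dLc}) becomes the exact relation
\begin{equation}
t\Lambda'(t)=\frac{m^2E}{2m-1}+\frac{2m^2(m-1)}{2m-1}N\av{I^2},
\label{exc}
\end{equation}
in which $E/t$ is constant. In the plane we also take $U=z$. Since $\sum_iz_ip_{1,i}=N(N-1)/2$, this gives
\begin{equation}
\kappa\av{z^2}=\frac{N-1}2+\frac1{2m}+\av{yI}.
\label{z2}
\end{equation}
Inserting (\ref{w2}) and (\ref{z2}) into (\ref{dLp}), we obtain
\begin{equation}
\Lambda'(t)=-(1-\omega)\frac{m(m-1)N}{2(2m-1)}\Big[N-1-2\av{yI}-\frac{2m}\alpha\av{I^2}\Big].
\label{exp}
\end{equation}
By (\ref{b1}), $\av{yI}=O(h^2)$ and $\av{I^2}=O(h^4)$. These terms do not contribute to $\Lambda'(0)$, which is the limit $h\to0$ at fixed $N$. In the plane we also have $\omega=h^2/(2mN)$ and $t=2\alpha(1+O(\omega))$. Hence, in both geometries,
\begin{equation}
t\,[\Lambda'(t)-\Lambda'(0)]=\frac{2m^2(m-1)}{2m-1}N\av{I^2}+O(h^4).
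\label{key}
\end{equation}
The left side measures a fluctuation of the whole system. The right side is an average attached to one particle, which we need only to leading order. For this reason no decay of correlations has to be proved.

From now on $\simeq$ means equality up to $O(h^{9/2}+h^4/N)$. Let $a_j$ and $b_j$ be the sums of $|z-z_a|^{-2}$ and of $(z-z_a)^{-2}$ over the images of particle $j\ge2$. Then
\begin{equation}
I=-\sum_j(y-y_j)a_j-\kappa y,\qquad\sum_jb_j^2=p_4+\frac{\gamma^2}6p_2 .
\label{ab}
\end{equation}
The second identity follows from $b_j''=6b_j^2-\gamma^2b_j$. Using (\ref{wy}) with $U=a_jI$, we get
\begin{equation}
2\av{I^2}\simeq-\sum_j\big\langle(\partial_{y_1}-\partial_{y_j})(a_jI)-2m\,a_jI(I-I_j)\big\rangle .
\end{equation}
The terms in which $a_j$ is differentiated are $O(\av{|I|R^3})$. The last terms are $O(\av{SI^2})$, by $2|II_j|\le I^2+I_j^2$ and exchange of particles $1$ and $j$. Both are negligible by (\ref{b2}). In the remaining terms, $(\partial_{y_1}-\partial_{y_j})I=-\Re(w+b_j)$. Since $\sum_j|a_j-b_j|\le2\theta S$, (\ref{b2}) allows us to replace $a_j$ by $b_j$. Thus
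\begin{equation}
2\av{I^2}\simeq\av{w^2}+\av{p_4}.
\label{I2}
\end{equation}

The five averages $\av{p_4}$, $\av{vp_3}$, $\av{w^2}$, $\av{v^2w}$ and $\av{v^4}$ obey a closed system. (On the cylinder at zero width they reduce to moments of a Cauchy ensemble; for such moments see \cite{fr}.) Put $\beta=2m$. By (\ref{b2}), the right side of (\ref{wx}) is negligible whenever $|U|\lesssim R^3$. The choices $U=p_3,\ vw,\ v^3$ give
\begin{equation}
\beta\av{vp_3}\simeq3\av{p_4},\qquad\beta\av{v^2w}\simeq\av{w^2}+2\av{vp_3},\qquad\beta\av{v^4}\simeq3\av{v^2w}.
\label{s123}
\end{equation}
For a fourth relation we apply $\nabla^2$ to (\ref{free}). We have $\nabla^2v=4p_3$, $\nabla^2w=12p_4$ and $\sum_i(\partial_{z_i}v)^2=w^2+\sum_jb_j^2$. With (\ref{ab}) this yields
\begin{equation}
\av{w^2}+4\av{vp_3}-5\av{p_4}=\kappa^2-\frac{\gamma^2}6\av{p_2}\simeq0 .
\label{s4}
\end{equation}
The fifth relation is
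\begin{equation}
\av{v^4-6v^2w+3w^2+8vp_3-6p_4}=\av{\partial_z^4\Phi/\Phi}\simeq M/m^4 .
\label{s5}
\end{equation}

Only the last step of (\ref{s5}) needs proof. On the cylinder $\sum_i\partial_{z_i}^4\Phi=\sum_lk_l^4\,\Phi$, and $N^{-1}\sum_lk_l^4\simeq(h/m)^4/5$.

In the plane, $\sum_iz_i^k\partial_{z_i}^l\Delta$ vanishes for $l>k$, since it is antisymmetric and of lower degree than $\Delta$. For $k=l=1$ it equals $N(N-1)\Delta/2$, and for $k=l=2$ it equals $N(N-1)(N-2)\Delta/3$. Leibniz' rule then gives
\begin{equation}
\av{\partial_z^4\Phi/\Phi}=\kappa^2(2N^2+1)-6\kappa^3\av{z^2}-4\kappa^3\av{z^3p_1}+\kappa^4\av{z^4}.
\label{four}
\end{equation}
By (\ref{z2}), $\kappa^3\av{z^2}\simeq0$. Equation (\ref{wx}) with $U=\kappa^3z^3$ therefore gives $\kappa^4\av{z^4}\simeq\kappa^3\av{z^3p_1}$. Furthermore
\[
\sum_iz_i^3p_{1,i}=\Big(N-\frac32\Big)\sum_iz_i^2+\frac12\Big(\sum_iz_i\Big)^2 .
\]
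The centre of mass decouples from $P$ and is Gaussian, with $\av{|\sum_iz_i|^2}=N/(2\alpha(1-\alpha))$. Using (\ref{z2}) again, we get $\kappa^3\av{z^3p_1}\simeq\kappa^2N^2/2$. So (\ref{four}) is $\simeq\kappa^2N^2/2\simeq(h/m)^4/8$, as required.

Equations (\ref{s123}) and (\ref{s4}) give
\begin{equation}
\av{w^2}\simeq\frac{5\beta-12}\beta\av{p_4},\quad
\av{v^2w}\simeq\frac{5\beta-6}{\beta^2}\av{p_4},\quad
\av{v^4}\simeq\frac{15\beta-18}{\beta^3}\av{p_4},
\label{sol}
\end{equation}
and (\ref{s5}) becomes
\begin{equation}
\frac{3(\beta-1)(\beta-3)(3\beta-2)}{\beta^3}\av{p_4}\simeq\frac M{m^4}.
\label{p4}
\end{equation}
The coefficient is nonzero because $\beta\ge4$. From (\ref{I2}) we obtain
\begin{equation}
\av{I^2}\simeq\frac{3(\beta-2)}\beta\av{p_4}\simeq\frac{4(m-1)M}{m^2(2m-1)(2m-3)(3m-1)} .
\end{equation}
We insert this into (\ref{key}) at each parameter $t'\le t$. The corresponding half-width is at most $h$, and the corresponding moment is $(t'/t)^2M\,(1+O(1/N))$. Thus
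\begin{equation}
\Lambda'(t')-\Lambda'(0)=4c_mNM\,\frac{t'}{t^2}\,\big[1+O(h^{1/2}+1/N)\big].
\end{equation}
Integrate this and use (\ref{FL}). The term $\Lambda'(0)$ cancels, and (\ref{main1}) follows. Together with the monotonicity of $F$, it implies (\ref{main3}).

As a check, take $m=2$ on the cylinder. At zero width the fourth moment of the momentum of one particle is $\av{(m^2v^2-mw)^2}$, for which (\ref{sol}) and (\ref{p4}) give $h^4/25$. This agrees with the known momentum distribution of the Sutherland state, which is proportional to $\log(h/|k|)$ on $|k|<h$ (see \cite{rh}).

\section{Wide droplets}

We now derive (\ref{main2}). Let $h\ge1$ and write
\begin{equation}
Z=Z_1^m\int W^m,\qquad W=Z_1^{-1}|\Phi|^2e^{-\sum_iy_i^2/m},\qquad\int W=1 .
\label{ZW}
\end{equation}
Here $W$ is the probability density of a Slater determinant of $N$ LLL orbitals in the field $1/m$. Let $\rho$ be its one-particle density, and let $H=-\int(\rho/N)\log(\rho/N)$. Hadamard's inequality gives $W\le(\sup\rho)^N/N!$. Jensen's inequality and subadditivity of entropy give $\log\int W^m\ge(m-1)\int W\log W\ge-(m-1)NH$. Hence
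\begin{equation}
-H\le\frac{\log\int W^m}{(m-1)N}\le\log\frac{e\sup\rho}N .
\label{sandwich}
\end{equation}
We show that the two bounds differ by $O(1)$.

In the plane, $\rho$ is at most $1/(2\pi m)$, the density of the filled level. Since $\nabla^2\Delta=0$, (\ref{wick}) gives
\begin{equation}
\int|\Delta|^2e^{-\sum_i(\alpha_1x_i^2+\alpha_2y_i^2)}=C_N(\alpha_1\alpha_2)^{-N/2}\Big(\frac1{\alpha_1}+\frac1{\alpha_2}\Big)^{N(N-1)/2}.
\end{equation}
At $\alpha_1=\alpha/m$ and $\alpha_2=(1-\alpha)/m$ this equals $Z_1=C_N[\alpha(1-\alpha)]^{-N^2/2}$. Its derivatives show that the second moments of $x$ and $y$ under $W$ are at most $mN/(2\alpha)$ and $m+h^2/4$. Their product is $O(N^2)$. A Gaussian maximizes the entropy at given second moments, so $H\le\log N+O(1)$. Therefore $\int W^m=N^{-(m-1)N}e^{O(N)}$. Since $\alpha(1-\alpha)$ is comparable to $h^2/N$, equations (\ref{Zp}) and (\ref{ZW}) give
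\begin{equation}
\Lambda(t)=C_N-(m-1)N\log h_*+O(N).
\label{Lp}
\end{equation}
Here we used that $h/h_*$ is bounded in the plane.

On the cylinder the orbitals are explicit, and
\begin{equation}
Z_1=C_NL^Ne^{mE},\qquad\rho=\frac1{L\sqrt{\pi m}}\sum_le^{-(y+mk_l)^2/m}.
\end{equation}
The centres of the Gaussians are spaced by $2h/N$, so $\sup\rho\lesssim(1+N/h)/L\lesssim N/(Lh_*)$. The variance of $y$ is $O(h^2)$, which gives $H\le\log(Lh)+O(1)$. As $\rho/N$ is a mixture of $N$ translates of one density, also $H\le\log(LN)+O(1)$. Thus $\int W^m=(Lh_*)^{-(m-1)N}e^{O(N)}$, and (\ref{dLc}) gives
\begin{equation}
\Lambda(t)=C_N+m^2E-(m-1)N\log h_*+O(N).
\label{Lc}
\end{equation}

For $h\le1$ we have $E=O(N)$ and the bound (\ref{crude}). Setting $h=1$ shows that $C_N=O(N)$ in (\ref{Lp}) and (\ref{Lc}). Both formulas therefore hold with $C_N=0$, and they hold for $h\le1$ as well. Halving $t$ changes $h$ by a factor between $2^{-1/2}$ and $1$. The term $m^2E$ is linear in $t$ and cancels in (\ref{FL}). This proves (\ref{main2}).

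For the disk we obtain
\begin{equation}
F=g(0)/g(1)=N^{-(m-1)N/2}e^{O(N)} .
\label{disk}
\end{equation}
Given the first equality, this special case also follows from Mehta's integral and the known free energy of the plasma \cite{ss}.

The estimate (\ref{disk}) is not improved by choosing another frequency $\omega'$ for the Calogero state. By (\ref{gen}) the fidelity is then
\begin{equation}
F'=\Big(\frac{4\omega'}{(1+\omega')^2}\Big)^{D+N/2}\frac{g\big((1-\omega')/2\big)^2}{g(0)g(1)} .
\end{equation}
Equation (\ref{Lp}) shows that $g(1/2)\le g(0)e^{O(N)}$. Hence $F'\le Fe^{O(N)}$ for $\omega'\le2$. For $\omega'\ge2$, move a factor $e^{-\sum s_i^2/4}$ from the Calogero state to $\varphi$. The Schwarz inequality and (\ref{gen}) give
\begin{equation}
F'\le\Big(\frac23\cdot\frac{\omega'}{\omega'-1/2}\Big)^{D+N/2}\frac{g(1/4)}{g(0)}\le(8/9)^De^{O(N)},
\end{equation}
which is again at most $Fe^{O(N)}$.

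\section{Conclusion}

We have found the range of widths in which the Laughlin state is a Calogero-Sutherland ground state for large $N$. The controlling quantity is $Nh^4$, and the crossover is $F\to e^{-c_mNM}$ with $c_2=2/45$ and $c_3=1/75$. The geometry enters only through the moment $M$ of the droplet. For wide droplets the fidelity per particle falls like $h^{-(m-1)}$, until the disk or the thin cylinder is reached.

These statements concern the whole $N$-particle state. They are compatible with a crossover of local observables at a width of order one \cite{li}. For the strip at filling $1/3$ the leading term of $-\log F$ is only $Nh^4/375$, so the scale $N^{-1/4}$ is hard to see with ten electrons.

The following questions are not settled here.\\
(1) The corresponding law for quasi-hole states and Calogero-Sutherland excitations.\\
(2) The optimal power of $h$ in the error term of (\ref{main1}).\\
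(3) The value of $\lim N^{-1}\log F$ at a fixed width of order one.\\
(4) The torus, and multicomponent states with their $SU(n)$ counterparts in 1D.

\end{document}
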